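# Exact leptonic angular sum rules for the resummed form factor in inclusive $Z/\gamma^*$ boson production

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fourier-Bessel transform of the $Z/\gamma^*$ transverse momentum distribution contains the nonperturbative factor of the Collins-Soper-Sterman (CSS) formalism. We show that this transform can be measured as the average of an explicit function of the lepton directions. The relation holds to all orders in $\alpha_s$ and $Q_T/Q$ and uses only events inside the detector acceptance. The boson's polarization enters through one term, proportional to the violation of the Lam-Tung relation, and we prove that this term is unavoidable. We also identify all the information carried by the pseudorapidity and azimuthal separations of the leptons, and express the Gaussian smearing coefficient through a few angular averages. The results are analytical; no fit to data is made.

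*Keywords:* Transverse momentum resummation; Drell-Yan process; lepton angular distributions

**Lepton directions as a probe of the resummed form factor.** The transverse momentum ($Q_T$) distribution of a Drell-Yan pair of mass $Q$ is governed at small $Q_T$ by the CSS form factor $\widetilde W(b,Q)$ [1]. Its behavior at transverse distances $b\sim1$ GeV$^{-1}$ reflects nonperturbative QCD dynamics and affects the measurement of the $W$ boson mass. Detectors measure lepton directions much better than lepton momenta, and this motivated the angular variable $\phi^*_\eta$ [2,3]. Guzzi and Nadolsky [4] fitted the DØ data on $\phi^*_\eta$ [5] with a Gaussian factor $\exp(-ab^2)$. They reported $a=0.82\pm0.12$ GeV$^2$ at $Q=M_Z$ and argued that this factor can be separated from scale dependence. The complete analysis appeared in [6].

The resummation of $\phi^*_\eta$ [7] has since reached N$^3$LL accuracy [8,9], including the power corrections caused by lepton cuts [9]. Recent predictions for $Q_T$ and $\phi^*_\eta$ are found in [10,11], and recent nonperturbative fits of $Q_T$ data in [12,13]. Model dependence can be reduced by truncated $b$ integrals [14], or by Bessel weighting [15], which was developed for Drell-Yan cross sections in [16]. Both methods start from the measured $Q_T$. So does the extrapolation to the full lepton phase space in [17].

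The angular analyses known to us relate the angles to $Q_T$ either through an expansion in $Q_T/Q$, or through numerical integration of a calculated decay distribution. The closest to our purpose is that of Boonekamp and Schott [18]. They recovered a three-parameter $Q_T$ spectrum from the azimuthal separation of the leptons with a Monte Carlo response matrix, and noted that an analytical map would be useful.

Here we derive the map and invert it exactly. Let $\Delta\eta$ and $\Delta\varphi$ be the separations of the leptons in pseudorapidity and azimuth. Fix $Q$, the boson rapidity $y$, and any upper limit $Q_T^{max}$. For every $b$ we construct a weight $w_b(\Delta\eta,\Delta\varphi)$ such that

$$
\Sigma(b)\equiv\int d\sigma\,\chi\,w_b=\int dQ_T^2\,\chi\,\frac{d\sigma}{dQ_T^2}\left\{J_0(bQ_T)+\frac{A_0-A_2}{6}\big[J_4(bQ_T)-2J_2(bQ_T)\big]\right\}. \tag{1}
$$

The $A_i$ are the angular coefficients in the Collins-Soper frame [19], and $\chi(Q_T)$ is any cutoff, sharp or smooth, that vanishes above $Q_T^{max}$. Equation (1) has the following properties.

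1. It involves no expansion in $\alpha_s$ or $Q_T/Q$, no factorization theorem, and no parametrization of the spectrum.
2. The weight can be confined to an arbitrarily narrow window of central decays, although $d\sigma/dQ_T^2$ refers to the full lepton phase space. When the window lies inside the lepton cuts, there are no fiducial power corrections.
3. The weight is bounded uniformly in $b$.
4. Every bounded angular weight that gives the Fourier-Bessel transform for $A_0=A_2$ has the same second term.

The Lam-Tung relation $A_0=A_2$ holds through ${\cal O}(\alpha_s)$ [20]. It is broken at ${\cal O}(\alpha_s^2)$ [21] and by the Boer-Mulders effect [22], and its violation has been measured [23]. Our starting point is the observation of Faccioli et al. [24] that this relation fixes the rest-frame distribution of the leptons along the normal to the production plane.

**Derivation of the sum rule.** We assume that two massless leptons come from the decay of a single $Z/\gamma^*$. As in [4], the data are understood to be corrected for final-state photon radiation, and electroweak corrections that connect production and decay are omitted.

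Let $t=Q_T^2/Q^2$, with upper limit $t_m$, and let $\vec n=(\sin\theta\cos\varphi,\sin\theta\sin\varphi,\cos\theta)$ be the lepton direction in the Collins-Soper frame. The general angular distribution [19,23] can be written as

$$
\frac{d\sigma}{dt\,d\Omega}=\frac{3}{16\pi}\left[\rho_xn_x^2+\rho_yn_y^2+\rho_zn_z^2+\dots\right], \tag{2}
$$

$$
\rho_x=\rho\Big(1+\frac{A_0+A_2}{2}\Big),\qquad \rho_y=\rho\Big(1+\frac{\Delta}{2}\Big),\qquad \rho_z=\rho\,(2-A_0),
$$

where $\rho=d\sigma/dt$ and $\Delta=A_0-A_2$. Each omitted term is odd in at least one component of $\vec n$.

After a boost along the beam to $y=0$, with the $x$ axis along $\vec Q_T$, the lepton momenta are

$$
l_{1,2}=\frac Q2\left(\sqrt{1+t}\pm\sqrt t\,n_x,\ \sqrt t\pm\sqrt{1+t}\,n_x,\ \pm n_y,\ \pm n_z\right).
$$

Call their transverse momenta $p_1$ and $p_2$, and set $D=\cosh\Delta\eta-\cos\Delta\varphi$, so that $Q^2=2p_1p_2D$. Evaluating $l_1^yl_2^x-l_1^xl_2^y=p_1p_2\sin\Delta\varphi$ and $l_1^zl_2^0-l_1^0l_2^z=p_1p_2\sinh\Delta\eta$, we find

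$$
\xi\equiv\frac{\sin\Delta\varphi}{D}=\sqrt t\,n_y,\qquad \zeta\equiv\frac{\sinh\Delta\eta}{D}=\sqrt{1+t}\,n_z. \tag{3}
$$

Events with a given $t$ therefore fill an ellipse in the $(\xi,\zeta)$ plane. These ellipses are confocal, and the corresponding elliptic coordinates are

$$
\tau=\frac{1+\cos\Delta\varphi}{D},\qquad \kappa=\frac{1-\cos\Delta\varphi}{D}. \tag{4}
$$

They equal the squared contransverse mass [25] and the squared transverse mass of the leptons, in units of $Q^2$. The usual variable is given by $\phi_\eta^{*2}=\tau(\tau+\kappa)/[\kappa(1+\tau)]$. At small $Q_T$ one has $\sqrt\tau\approx\phi^*_\eta$ and $\kappa\approx\sin^2\theta$.

Since $\xi^2=\tau\kappa$ and $\zeta^2=(1+\tau)(1-\kappa)$, the remaining component of $\vec n$ factorizes:

$$
P\equiv t(1+t)\,n_x^2=t(1+t)-(1+t)\xi^2-t\zeta^2=(t-\tau)(t+\kappa). \tag{5}
$$

The Jacobian of $(\xi^2,\zeta^2)$ with respect to $(\tau,\kappa)$ has magnitude $\tau+\kappa$. We sum $d\Omega=dn_y\,dn_z/|n_x|$ first over the sign of $n_x$, and then over the signs of $\xi$ and $\zeta$, to obtain

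$$
\frac{d\Omega}{4\pi}\to\frac{d\xi\,d\zeta}{2\pi\sqrt P}\to\frac{(\tau+\kappa)\,d\tau\,d\kappa}{2\pi\sqrt{\tau(1+\tau)\,\kappa(1-\kappa)\,(t-\tau)(t+\kappa)}}, \tag{6}
$$

with $0\le\tau\le t$ and $0\le\kappa\le1$.

A bounded weight $w(\tau,\kappa)$ is even in every $n_i$, so the omitted terms in Eq. (2) integrate to zero. The weighted cross section at each $t$ is

$$
\int d\Omega\,w\,\frac{d\sigma}{dt\,d\Omega}=\frac34\sum_{i=x,y,z}\rho_iM_i,\qquad M_i(t)=\int\frac{d\Omega}{4\pi}\,w\,n_i^2. \tag{7}
$$

The three moments obey a constraint. By Eqs. (5) and (6),

$$
S\equiv t(1+t)M_x=\frac1{2\pi}\int_{P>0}d\xi\,d\zeta\,w\sqrt P .
$$

The integrand vanishes on the boundary. At fixed $\xi$ and $\zeta$ we have $\partial P/\partial t=(1+2t)n_x^2+(1+t)n_y^2+tn_z^2$. Hence, with a prime denoting $d/dt$,

$$
2S'=(1+2t)M_x+(1+t)M_y+tM_z. \tag{8}
$$

For a discontinuous $w$, Fubini's theorem gives Eq. (8) in integrated form, which is all we need.

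The main step is the converse. *Choose any $0<\kappa_0<\kappa_1<\kappa_2\le1$. Any three continuously differentiable functions $M_i$ on $[0,t_m]$ that satisfy Eq. (8) are the moments of a bounded weight supported in $\kappa_0\le\kappa\le\kappa_2$.*

To prove this, we take

$$
w=\frac{2\sqrt{(1+\tau)\,\kappa(1-\kappa)}}{\tau+\kappa}\;f_j(\tau)\quad\text{for }\kappa_{j-1}<\kappa<\kappa_j,\quad j=1,2, \tag{9}
$$

and $w=0$ elsewhere. The integrals over $\tau$ and $\kappa$ now separate. The first produces the Abel transform, whose inverse on continuously differentiable functions is classical:

$$
{\cal A}f(t)=\frac1\pi\int_0^t\frac{f(\tau)\,d\tau}{\sqrt{\tau(t-\tau)}},\qquad {\cal A}^{-1}F(\tau)=F(0)+\sqrt\tau\int_0^\tau\frac{F'(t)\,dt}{\sqrt{\tau-t}}. \tag{10}
$$

Define

$$
U_j(t)=\frac1\pi\int_0^td\tau\,f_j(\tau)\sqrt{\frac{t-\tau}{\tau}},\qquad H_j(t)=\int_{\kappa_{j-1}}^{\kappa_j}d\kappa\,\sqrt{t+\kappa},
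$$

so that $U_j(0)=0$ and $2U_j'={\cal A}f_j$. The angular averages of $wP$ and of $w$, computed with Eq. (6), are

$$
S=U_1H_1+U_2H_2,\qquad M\equiv M_x+M_y+M_z=4\,(U_1'H_1'+U_2'H_2'). \tag{11}
$$

We must solve these two equations for $U_1$ and $U_2$. The ratio $H_j'/H_j$ is an average of $1/[2(t+\kappa)]$ over the $j$th interval with a positive weight. It is strictly larger for $j=1$ than for $j=2$, so the Wronskian $R=H_1'H_2-H_1H_2'$ is positive on $[0,t_m]$. We may therefore set

$$
V(t)=\int_0^t\frac{M/4-H_2'\,(S/H_2)'}{R}\,dt,\qquad U_1=H_2V,\qquad U_2=\frac S{H_2}-H_1V,\qquad f_j=2{\cal A}^{-1}U_j'. \tag{12}
$$

The first of Eqs. (11) is immediate. The second follows from $U_1'H_1'+U_2'H_2'=RV'+H_2'(S/H_2)'$.

By Eq. (8), $S$ has two continuous derivatives. Hence so do the $U_j$, and the $f_j$ are continuous. Also $U_j(0)=0$, as required. The weight (9) thus has the prescribed $M_x$ and $M_y+M_z$. Its moments obey Eq. (8), as the prescribed ones do, and this fixes $M_y$ and $M_z$ separately. The converse is proved.

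Now take any continuously differentiable $g(t)$ and define $\bar g(t)=2\int_0^1ds\,s\,g(st)$, which satisfies $\bar g+t\bar g'/2=g$. Direct substitution shows that

$$
M_x=M_z=\tfrac13\,\bar g,\qquad M_y=\tfrac43\,g-\bar g \tag{13}
$$

obey Eq. (8). For the corresponding weight, Eq. (7) becomes

$$
\int d\Omega\,w\,\frac{d\sigma}{dt\,d\Omega}=\rho\left[g+\frac\Delta2\,(g-\bar g)\right]. \tag{14}
$$

Choose $g=J_0(x)$, with $x=\beta\sqrt t$ and $\beta=bQ$. Then

$$
\bar g=\frac{4J_1(x)}{x}-\frac{8J_2(x)}{x^2}=J_0(x)+\frac{2J_2(x)-J_4(x)}{3}.
$$

Multiplying Eq. (14) by $\chi$ and integrating over $t$ gives Eq. (1), with $w_b$ defined by Eqs. (9), (12) and (13).

The result can be integrated over bins of $y$ and $Q$. If $\beta$ is held fixed across a mass bin, the weight remains purely angular, and $b=\beta/Q$ is averaged over the line shape. The magnitudes of the lepton momenta then enter only through the event selection and the cutoff $\chi$.

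If all lepton angles are accessible, a simpler weight exists. A function of $\xi$ alone has $M_x=M_z$ by symmetry. In particular, $w=\xi^{2k}$ gives $M_x=t^k/[(2k+1)(2k+3)]$. Comparing with Eq. (13) term by term in the power series of $g$ gives $w=\bar g(\xi^2)+\frac83\xi^2g'(\xi^2)$, that is,

$$
w_b=J_0(z)+\frac{2J_2(z)-J_4(z)}3-\frac43\,zJ_1(z),\qquad z=\frac{bQ\sin\Delta\varphi}{\cosh\Delta\eta-\cos\Delta\varphi}. \tag{15}
$$

A real detector requires the weight (9), with a window that lies inside the cuts. From Eq. (4) and $Q_T^2=p_1^2+p_2^2+2p_1p_2\cos\Delta\varphi$, we have $(p_1+p_2)^2=Q^2(t+\kappa)$ and $(p_1-p_2)^2=Q^2(t-\tau)$. Also $n_z^2\le1-\kappa$. Every event with $\kappa\ge\kappa_0$ and $t\le t_m$ therefore satisfies

$$
p_{1,2}\ge\frac{Qd}2,\qquad |\sinh(\eta_{1,2}-y)|\le\frac{\sqrt{1-\kappa_0}}{d},\qquad d=\sqrt{t_m+\kappa_0}-\sqrt{t_m}. \tag{16}
$$

For example, $Q=M_Z$, $Q_T^{max}=30$ GeV and $\kappa_0=0.6$ give $p_{1,2}>23$ GeV and $|\eta_{1,2}-y|<1.04$. Cuts $p_{1,2}>20$ GeV and $|\eta_{1,2}|<2.4$ then remove no event of the window when $|y|<1.3$. At $Q_T\to0$, the window $0.6\le\kappa\le1$ contains 54% of a $1+\cos^2\theta$ distribution.

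It remains to bound the weight, since Eq. (12) differentiates a rapidly oscillating function. Let $\|F\|=\max|{\cal A}^{-1}F|$ on $[0,t_m]$. The transform ${\cal A}$ is an average and commutes with rescalings of $t$. It follows that $\max|F|\le\|F\|$ and $\|\bar g\|\le\|g\|$. For a smooth function $c(t)$, integration by parts in Eq. (10) gives

$$
{\cal A}^{-1}[cF](\tau)=c(\tau)\,{\cal A}^{-1}F(\tau)+\frac{\sqrt\tau}2\int_0^\tau\frac{c(\tau)-c(t)}{(\tau-t)^{3/2}}\,F(t)\,dt,
$$

so that $\|cF\|\le(\max|c|+t_m\max|c'|)\,\|F\|$.

After $S'$ is eliminated by Eq. (8), $V'$ is a linear combination of the $M_i$, and $U_j'$ is a linear combination of the $M_i$ and $V$. The coefficients are smooth and do not depend on $g$. Equation (10) also gives $\|V\|\le2t_m\max|V'|$. Combining these estimates, we find

$$
|w|\le C(\kappa_0,\kappa_1,\kappa_2,t_m)\,\|g\|. \tag{17}
$$

Since $J_0(\beta\sqrt t)={\cal A}[\cos\beta\sqrt\tau]$, we have $\|g\|=1$ for every $b$. The mean of $w_b$ over $N$ events thus has an absolute statistical error of at most $C/\sqrt N$ at all $b$. The constant is not uniform in the choice of window, so very narrow windows should be avoided in practice.

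**Information contained in the angles.** We first show that the Lam-Tung term cannot be reduced by a better choice of weight. Suppose that a bounded $w$ makes Eq. (7) equal to $\rho g$ whenever $A_0=A_2$. At $\Delta=0$ the coefficient of $A_0$ in Eq. (7) is $\frac34\rho(M_x-M_z)$, so $M_x=M_z$. Equation (8) then gives $M_y=M_x+2tM_x'$, and Eq. (7) requires $3M_x+\frac32tM_x'=g$. The homogeneous solution $t^{-2}$ is unbounded. The moments are therefore those of Eq. (13), and Eq. (14) follows.

Integrate Eq. (14) over $[0,t_m]$ and exchange the integrations in the $\bar g$ term. Because $g$ is arbitrary, the angles determine the function

$$
\rho_{\rm I}(t)=\rho\Big(1+\frac\Delta2\Big)-t\int_t^{t_m}\frac{ds}{s^2}\,\rho(s)\Delta(s). \tag{18}
$$

Each of its two $\Delta$ terms has an absolute integral of at most $\frac12\int dt\,\rho|\Delta|$. Thus the whole $Q_T$ spectrum is recovered, with the error bound

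$$
\int dt\,|\rho_{\rm I}-\rho|\le\int dt\,\rho\,|A_0-A_2|. \tag{19}
$$

Equation (8) has a second family of solutions, $M_x=0$, $M_y=-\frac23tg$, $M_z=\frac23(1+t)g$. Its weights also obey Eq. (17), and they measure $\int dt\,g\,\rho_{\rm II}$, where

$$
\rho_{\rm II}(t)=\rho\left[1-\frac{(1+t)A_0-t}{2}-\frac{t\Delta}{4}\right]. \tag{20}
$$

Here $A_2$ is multiplied by $t$, so the Boer-Mulders contribution to $A_2$ is power suppressed. For the ${\cal O}(\alpha_s)$ annihilation process, $A_0=A_2=t/(1+t)$ [26], and the bracket is exactly one.

The functions $\rho_{\rm I}$ and $\rho_{\rm II}$ contain all the information in the distribution of $|\Delta\eta|$ and $|\Delta\varphi|$ for events with $t\le t_m$. Indeed, if $w$ is a polynomial in $\xi^2$ and $\zeta^2$, its moments are polynomials in $t$ by Eq. (3). Subtract from them the solution (13) with $\bar g=3M_x$. The remainder has $M_x=0$, so by Eq. (8) it belongs to the second family. Thus $\rho_{\rm I}$ and $\rho_{\rm II}$ fix all polynomial averages, and these determine a distribution of compact support.

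Some input on the polarization is indispensable. For any smooth $G(t)$ supported inside $(0,t_m)$, consider the change

$$
\delta\rho_x=2G'-\frac Gt-\frac G{1+t},\qquad \delta\rho_y=\frac Gt,\qquad \delta\rho_z=\frac G{1+t}. \tag{21}
$$

Equation (8) gives $\sum_i\delta\rho_iM_i=2(GM_x)'$, so no angular average changes. The spectrum, however, changes by $\delta\rho=G'/2$. A spin density matrix that is positive definite on the support of $G$ remains so for small $G$. Any small, smooth, localized distortion of the spectrum at fixed total rate can then be hidden by a change of polarization.

This ambiguity has a known geometric counterpart. The boson velocities compatible with two given lepton directions form a geodesic in hyperbolic velocity space. Equation (21) is an instance of the potential tensors, which are invisible to integration along geodesics [27].

**The Gaussian smearing coefficient.** In the CSS formalism, the cross section integrated over the lepton angles is

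$$
\frac{d\sigma}{d^2Q_T}=\int\frac{d^2b}{4\pi^2}\,e^{i\vec Q_T\cdot\vec b}\,\widetilde W(b,Q)+Y,
$$

where $Y$ is the finite remainder. Equation (1) inverts the Fourier integral. With the convention of [4] for the nonperturbative factor, and wherever $\Sigma(b)>0$, we write

$$
\Sigma(b)=\widetilde W^{pert}(b_*,Q)\,e^{-ab^2+\epsilon(b)},\qquad b_*=\frac b{\sqrt{1+b^2/b_{max}^2}}. \tag{22}
$$

This defines $\epsilon$, which has three sources. The first is the transform of $\chi Y$. The second is the convolution of $\widetilde W$ with the transform of $\chi$, whose width is of order $1/Q_T^{max}$ for a smooth cutoff. The third is the Lam-Tung term.

By the Cauchy-Schwarz inequality and $J_2^2+J_4^2\le\frac12$, the Lam-Tung term is at most $0.27\int d\sigma\,|\chi\Delta|$ in magnitude. This bound does not fall with $b$. Where $\widetilde W$ is strongly suppressed, the term should be evaluated from calculated or measured $A_0-A_2$, or the weights of Eq. (20) should be used as a check.

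The coefficient $a$ follows from a few values of $\Sigma$. Let $\widetilde W^{th}$ be the perturbative form factor truncated at some order, with some choice of scales. Its error is $\delta(\ell)=\ln(\widetilde W^{pert}/\widetilde W^{th})$, where $\ell=\ln b_*$. Take $n+1$ points spaced by $h$ in $\ell$, the largest being at $b=\bar b$ and $\ell=\bar\ell$, and define

$$
\hat a_n=-\frac{\nabla^n\ln(\Sigma/\widetilde W^{th})}{\nabla^nb^2},\qquad \nabla^nF=\sum_{k=0}^n(-1)^k\binom nkF(\bar\ell-kh). \tag{23}
$$

Equation (22) gives $\hat a_n-a=-\nabla^n(\delta+\epsilon)/\nabla^nb^2$. We expand $b^2=\sum_{j\ge1}b_*^{2j}/b_{max}^{2j-2}$. The operator $\nabla^n$ multiplies the $j$th term by $(1-e^{-2jh})^n\ge(1-e^{-2h})^n$. Applying the mean value theorem to $\nabla^n\delta$, we obtain

$$
|\hat a_n-a|\le\frac{h^n\max|d^n\delta/d\ell^n|+2^n\max|\epsilon|}{\bar b^2\,(1-e^{-2h})^n}, \tag{24}
$$

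with the maxima taken over the interval spanned by the points.

Equation (24) is an analytical form of the separation between smearing and scale dependence that was found numerically in [4,6]. Any $b$-independent factor, such as the luminosity or the normalization of the hard part, cancels exactly for $n\ge1$.

The remaining perturbative error can be estimated by power counting. Suppose that all soft scales are proportional to $1/b_*$ and that $\alpha_s\ln(Qb_*)\sim1$. Then $d\delta/d\ell={\cal O}(\alpha_s^3)$ at NNLL, and each further derivative brings one more power of $\alpha_s$. This estimate is not a bound. Its coefficients grow with $n$, as do the statistical error and the $\epsilon$ term, so we expect only small $n$ to be useful. As usual, $a$ refers to the chosen $b_*$ prescription. The sum rule (1) depends neither on that prescription nor on the Gaussian form, which can be tested by varying $\bar b$.

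**Conclusions.** We have replaced the approximate or numerical relation between lepton angles and the boson's transverse momentum by an exact inversion. Two weighted histograms in $\tau$, taken in adjacent intervals of $\kappa$ inside the acceptance, determine the inclusive $Q_T$ spectrum and its Fourier-Bessel transform. The only remainder is an explicit Lam-Tung term, which no choice of angular weight can remove. A second sum rule suppresses the Boer-Mulders contribution, and the two together exhaust the information in $|\Delta\eta|$ and $|\Delta\varphi|$.

We have not obtained a new numerical value of $a$. The sum rules require the joint distribution in $\tau$ and $\kappa$, which the one-dimensional $\phi^*_\eta$ tables do not provide. It can be formed from the same events with the same measured angles.
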